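# Learning Intersections of Halfspaces with Distribution Shift from Bounded Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Klivans, Patel, Stavropoulos and Vasilyan showed that membership queries allow efficient distribution-free PQ learning of one halfspace. Their learner queries points arbitrarily far from the data. We give a distribution-free PQ learner for intersections of $k$ halfspaces over the unit ball whose queries never leave the ball. It needs one positive example when $k\ge2$. Its running time is $\mathrm{poly}(n,\log(1/\gamma))\cdot2^{\tilde O(k^5/\varepsilon^2)}$, where the training margin $\gamma$ may be exponentially small. The test distribution is arbitrary. Statistical query lower bounds show that both the positive example and an exponential dependence on a power of $1/\varepsilon$ are necessary. The main tool is a projective normalization of the data, built from a self-concordant barrier. After this normalization, every undiscovered facet is either hit by a query or exposed by a second-moment test.

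We also PQ learn decision trees in quasi-polynomial time from Boolean queries. Finally, we show that without queries, learning a class under distribution shift is equivalent to PAC learning it with one extra AND or OR gate.

## 1 Introduction

A learner facing distribution shift has labeled examples from one distribution and must predict on another, which it sees only without labels. If the two are unrelated, it must be allowed to abstain. In PQ learning [GKKM20] it may abstain on individual points, provided it rarely does so under the training distribution. In TDS learning [KSV24a] it may refuse the whole test set, provided it does not refuse when there is no shift.

Klivans, Patel, Stavropoulos and Vasilyan [KPSV26] proved that the two models are equivalent in the distribution-free setting, so both are hard even for halfspaces. They also found a way around this hardness. One halfspace becomes learnable if the learner can make membership queries before it sees the test set.

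That result has two limitations. It covers only a single halfspace, and its queries may lie far outside the domain of the data, where labels may have no meaning. Its method is to certify the label of every accepted point, and with bounded queries such certification requires exponentially many of them [HKL20].

### 1.1 Our Main Result

We remove both limitations. Let $B$ be the closed unit ball in $\mathbb R^n$.

**Theorem 1.1.** *Let $f$ be an intersection of $k$ halfspaces, and let the training and test distributions be supported on $B$. Suppose that training points are at distance at least $\gamma$ from the $k$ hyperplanes, and that a positive training point is given. Then $f$ can be PQ learned with membership queries in $B$, using $\mathrm{poly}(n,k,1/\varepsilon,\log\frac1\delta)$ examples and time*
$$\mathrm{poly}\big(n,\log\tfrac1\gamma,\log\tfrac1\delta\big)\cdot2^{\tilde O(k^5/\varepsilon^2)}.$$
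*For $k=1$ no positive point is needed.*

The exponent of $n$ is an absolute constant. The margin enters only through its logarithm, like a bit length. To our knowledge this is the first distribution-free PQ or TDS learner for two or more halfspaces with such a running time, even with unbounded queries. It also appears to be the first for one halfspace with bounded queries.

The form of the theorem is essentially forced (Theorem 4.1). Consider polynomial-time learners that access the test distribution through statistical queries.

* With bounded queries, none learns one halfspace to every accuracy $1/\mathrm{polylog}(n)$. Theorem 1.1 reaches accuracy $(\log n)^{-1/2+o(1)}$ in polynomial time.
* Without a positive point, no fixed polynomial time suffices for two halfspaces at all constant accuracies, even with unbounded queries.

### 1.2 Boolean Queries and Learning without Queries

The same plan works on the Boolean cube.

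**Theorem 1.2.** *Decision trees with $s$ leaves over $\{\pm1\}^n$ can be PQ learned under all distributions, with queries in $\{\pm1\}^n$, in time $n^{O(\log(2s/\varepsilon))}\,\mathrm{polylog}(1/\delta)$.*

We also determine exactly which obstacle the queries avoid. For a class $\mathcal C$ over $\mathcal X$, let $\mathrm{OR}_k(\mathcal C)$ consist of the functions $\max_if_i(x_i)$ on $\mathcal X^k$, with each $f_i\in\mathcal C$. Define $\mathrm{AND}_k(\mathcal C)$ with a minimum.

**Theorem 1.3.** *For distribution-free learning in polynomial time without queries, the following are equivalent:*

1. *$\mathcal C$ is TDS learnable.*
2. *$\mathcal C$ is PQ learnable.*
3. *$\mathrm{OR}_k(\mathcal C)$ and $\mathrm{AND}_k(\mathcal C)$ are PAC learnable, in time also polynomial in $k$.*

The implications $1\Rightarrow2\Rightarrow3$ are known [KPSV26, KK21, KKM12], and we close the cycle. Thus TDS learning one halfspace is equivalent to PAC learning polytopes, and TDS learning one conjunction is equivalent to PAC learning DNF.

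### 1.3 Technical Overview

**Undiscovered facets.** A positive and a negative point let us find a facet by binary search. The difficulty is knowing when to stop. The learned facets cut out a body $K\subseteq B$. An undiscovered facet may cut off a piece of $K$ that has tiny volume and no training points, yet holds much of the test set.

**Hit or cover.** Suppose first that $K$ is roughly a ball around the mean of the training data. If the normal of the hidden facet has large variance under the data, a Gaussian query with the data's covariance crosses the facet with constant probability. If the variance is small, test points beyond the facet are second-moment outliers, and a filter removes them.

This argument misses the few directions of very large variance, where the Gaussian query would leave $K$. We enumerate those directions. Each guess confines the problem to a region with a constant factor less training mass, and we recurse there.

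**Making the body round.** The Forster transform normalizes the data but ignores the set in which queries are allowed. We instead use the local geometry of an interior-point barrier for $K$. Around any interior point, it gives projective coordinates in which $K$ lies between balls of radii $1$ and $k+2$, independently of $n$. A short descent finds a point around which the data are also centered.

### 1.4 Related Work

**PQ and TDS learning.** Kalai and Kanade [KK21] showed that PQ learning is equivalent to reliable learning [KKM12]. Most efficient algorithms assume a structured training distribution [KSV24a, GSSV24, CGKSV26]. Our filter is a variant of spectral outlier removal [DKS18, GSSV24], with the charging argument of [GKKM20]. Our lower bounds add membership queries to moment-matching constructions of the kind used in [DKS17, KSV24b].

**Queries.** Finding facets by binary search is classical [Bau91, KP98]. Forster transforms were combined with queries in [HKLM20, KPSV26]. For the ball alone, our centering step is a form of the conformal barycenter [DE86]. The recursion for decision trees is from [EH89].

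**Intersections without queries.** The best published bound for PAC learning even two halfspaces is $2^{O(\sqrt n)}$ [APS26, Lu26]. Learning $\omega(1)$ halfspaces is hard if local pseudorandom generators with polynomial stretch exist [DV21]. Our proof of $3\Rightarrow1$ runs in reverse the link between multiple-instance learning and one-sided noise in [BK98].

## 2 Preliminaries

**Notation.** Labels are $\pm1$, $n\ge2$, and $\gamma\in(0,1)$. We work with real arithmetic, and treat Gaussian sampling and eigendecomposition as polynomial-time operations. Empirical training and test distributions are written $\hat P$ and $\hat Q$.

### 2.1 TDS and PQ Learning

In both models the learner receives examples from a training distribution $P$, labeled by $f\in\mathcal C$, and unlabeled examples from a test distribution $Q$. Guarantees must hold with probability $1-\delta$.

**Definition 2.1.** A *PQ learner* outputs a hypothesis $h$ and a selector $g:\mathcal X\to\{0,1\}$ with
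$$Q[g=1,\ h\ne f]\le\varepsilon\qquad\text{and}\qquad P[g=0]\le\varepsilon.$$
A *TDS learner* either rejects or outputs $h$ with $Q[h\neq f]\le\varepsilon$, and it does not reject if $P=Q$. A learner *with queries* may ask for values of $f$, but only before it receives test examples.

A PQ learner gives a TDS learner, which rejects if $g$ discards too many test points.

### 2.2 Barriers

Let $\ell_1,\dots,\ell_m$ be linear forms in $z=(t,x)\in\mathbb R^{1+n}$. Suppose that the cone $\mathcal K=\{t\ge\|x\|,\ \ell_j(z)\ge0\ \forall j\}$ has an interior point. Put $\nu=m+2$ and
$$F(z)=-\ln(t^2-\|x\|^2)-\sum_j\ln\ell_j(z).$$
For an interior point $e$, write $\langle y,z\rangle_e=y^\top\nabla^2F(e)z$. The function $F$ is a logarithmically homogeneous self-concordant barrier, and so has the following properties.

**Fact 2.2** ([NN94, Ren01]). *$F$ is convex, $\langle\cdot,\cdot\rangle_e$ is an inner product, and:*

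1. *$F(\lambda z)=F(z)-\nu\ln\lambda$, $\ \langle e,z\rangle_e=-\nabla F(e)\cdot z$, and $\langle e,e\rangle_e=\nu$.*
2. *If $\|y\|_e=r<1$, then $e+y$ is interior, and for all $z$,*
$$\big|(\nabla F(e+y)-\nabla F(e))\cdot z-\langle y,z\rangle_e\big|\le\tfrac{r^2}{1-r}\|z\|_e.$$
3. *If $z\in\mathcal K$, then $\|z\|_e\le\langle e,z\rangle_e$.*

## 3 PQ Learning Intersections of Halfspaces

Write the constraints of the target as $s_i(x)=\theta_i-w_i\cdot x\ge0$, where $\|w_i\|=1$. We use only that a positive point has all $s_i\ge0$ and a negative point has some $s_i\le0$. For $k=1$ the two labels are therefore interchangeable, and any training point can serve as the positive one.

Let $p$ be the given positive point and put $p_0=(1-\gamma/2)p$. Then $\|p_0\|\le1-\gamma/2$ and $s_i(p_0)\ge\gamma/2$ for all $i$.

A pair $(\hat w,\hat\theta)$ with $\|\hat w\|=1$ and $|\hat\theta|\le1$ *learns* constraint $i$ if $\|\hat w-w_i\|+|\hat\theta-\theta_i|\le\gamma/10$. The algorithm keeps a list of such pairs, together with the body
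$$K=\{x\in B:\ \hat w\cdot x\le\hat\theta-\gamma/5\ \text{ for all listed pairs}\}.$$
Points of $K$ have $s_i\ge\gamma/10$ for each learned $i$. Conversely, a point of $B$ with $s_i\ge\gamma/2$ for each learned $i$ satisfies the listed inequalities with slack at least $\gamma/5$.

### 3.1 Learning a New Facet

**Lemma 3.1.** *Given a negative point $q\in K$, we can learn a new constraint with probability $1-\delta$, using queries in $B$ and time $\mathrm{poly}(n,\log\frac{k}{\gamma\delta})$.*

*Proof.* **Moving inside.** Let $\xi=\gamma^2/(1800n)$. We look for a negative $q'$ with $\|q'\|\le1-\xi/4$ and $\|q'-q\|\le2\sqrt\xi\le\gamma/30$. If $\|q\|\le1/2$, take $q'=q$. Otherwise query the points $(1-\xi)q\pm\sqrt\xi\,b_j$, where the $b_j$ form an orthonormal basis of $q^\perp$. Any negative one can serve as $q'$.

Suppose they are all positive. Choose $i$ with $s_i(q)\le0$, which is necessarily a new constraint. Then for all $j$,
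$$(1-\xi)\,w_i\cdot q+\sqrt\xi\,|w_i\cdot b_j|\le\theta_i\le w_i\cdot q.$$
Hence $w_i\cdot q\ge0$, $|w_i\cdot b_j|\le\sqrt\xi$, and $|\theta_i-w_i\cdot q|\le\xi$. So $w_i$ is within $\sqrt{2n\xi}=\gamma/30$ of $q/\|q\|$, and the pair $(q/\|q\|,\|q\|)$ learns $i$.

**A generic boundary point.** Now suppose we have $q'$. Put $q''=q'+\frac\xi{32}(q'-p_0)$ and $\rho=\xi\gamma/128$. The point $q''$ violates some constraint by at least $2\rho$. Translate the segment $[p_0,q'']$ by a uniformly random vector $b$ with $\|b\|\le\rho$. The translated segment

* starts at a point where all $s_i\ge\gamma/4$ and ends at a negative point;
* stays within radius $1-\xi/8$;
* strictly satisfies every learned constraint.

It therefore leaves the target at a point $z$ with $s_i(z)=0$ for a new $i$.

Let $\kappa=\gamma/(130\sqrt n)$ and $r=\delta\kappa\rho/(4k^2\sqrt n)$. We claim that with probability $1-\delta$, every $j$ satisfies
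$$\|w_j-w_i\|\le2\kappa\quad\text{or}\quad s_j(z)>2r.\tag{1}$$
Fix a pair $i,j$ such that $w_j$ has distance at least $\kappa$ from the line $\mathbb Rw_i$. At the intersection of the translated line with $\{s_i=0\}$, the value of $s_j$ is an affine function of $b$. Its gradient is $-w_j$ plus a multiple of $w_i$, so has norm at least $\kappa$. One-dimensional marginals of $b$ have density at most $\sqrt n/\rho$. This value therefore lies in $[-2r,2r]$ with probability at most $\delta/k^2$.

In every other pair, $w_j$ is within $2\kappa$ of $w_i$ or of $-w_i$. In the second case, $s_i$ falls by at least $\gamma/4$ on the way to $z$, so $s_j(z)\ge\gamma/2-4\kappa>2r$. A union bound proves the claim.

**Finding the normal.** Bisect to find $\hat z$ within $\kappa r$ of $z$. For a unit vector $y$, query $\hat z+ry\in B$. By (1), a positive answer implies $w_i\cdot y\le\kappa$, and a negative answer implies $w_i\cdot y\ge-3\kappa$.

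In any plane through the origin we can now find a unit $y$ with $|w_i\cdot y|\le4\kappa$. Query two opposite directions. If the answers agree, either direction works. Otherwise bisect a half-circle joining them, to precision $\kappa$.

Repeating this in orthogonal complements gives $n-1$ orthonormal such vectors. Let $\hat w$ be a unit vector orthogonal to them, with its sign fixed by one more query. Then $\|\hat w-w_i\|\le6\kappa\sqrt n$. With $\hat\theta=\hat w\cdot\hat z$, the total error is at most $13\kappa\sqrt n=\gamma/10$. ∎

### 3.2 Centering the Data

Let $\mathcal K$ be the cone over $K$, with barrier $F$ and parameter $\nu\le k+2$. Identify $x$ with $(1,x)$. For an interior point $e$, define
$$J(x)=\langle e,x\rangle_e/\nu,\qquad\psi(x)=x/J(x)-e.$$
The vector $\psi(x)$ is orthogonal to $e$ under $\langle\cdot,\cdot\rangle_e$. We identify this orthogonal complement isometrically with $\mathbb R^n$, and call $\psi$ a *chart*. Fact 2.2 gives three properties.

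* On $K$ we have $J>0$ and $\|\psi\|\le\nu$.
* Every $y$ with $\|y\|\le1$ equals $\psi(x)$ for some $x\in K$, found by rescaling $e+y$.
* The maps $J$ and $J\psi$ are affine. For each constraint there is a pair $(u,\theta)\neq(0,0)$ with
$$s_i(x)/J(x)=\theta-u\cdot\psi(x).\tag{2}$$

**Lemma 3.2.** *Let $Y\subseteq B$ be a nonempty finite multiset on which all $s_i\ge\gamma$. In time $\mathrm{poly}(n,k,|Y|,\log\frac1\gamma)$ we can find a chart in which every pair $(u,\theta)$ from (2) satisfies*
$$\theta\ge\|u\|/\sqrt n\quad\Longrightarrow\quad\mathbb E_{x\in Y}[u\cdot\psi(x)]\le\theta/4.\tag{3}$$

*Proof.* Points of $Y$ may lie on the unit sphere, so we center the points $x'=x+\frac\gamma{20}(p_0-x)$ instead. They satisfy every inequality defining $K$ with slack $\Omega(\gamma^2)$. Hence $F(x')\le\nu\cdot O(\log\frac2\gamma)$. Define
$$\Phi(e)=\mathbb E[\ln J_e(x')]-F(e)/\nu.$$
Direct substitution gives $\Phi(p_0)\le O(\log\frac2\gamma)$.

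For a lower bound, note that $\nabla F(e)\cdot\psi(x')=0$. Convexity therefore gives
$$F(e)\le F\big(x'/J_e(x')\big)=F(x')+\nu\ln J_e(x').$$
So $\Phi(e)\ge-\mathbb E[F(x')]/\nu\ge-O(\log\frac2\gamma)$ for every $e$.

Let $\bar y=\mathbb E[\psi(x')]$ and $m=1/(10\sqrt n)$. Start at $e=p_0$. While $\|\bar y\|>m$, replace $e$ by $e+y$, where $y=r\bar y/\|\bar y\|$ and $r=m/(4\nu)$. Since $y$ is orthogonal to $e$, convexity gives $F(e+y)\ge F(e)$. Parts 2 and 3 of Fact 2.2 give
$$J_{e+y}(x')\le J_e(x')\big(1-y\cdot\psi(x')/\nu+2r^2\big).$$
Thus $\Phi$ drops by at least $rm/\nu-2r^2=m^2/(8\nu^2)$. The process stops after $O(n\nu^2\log\frac2\gamma)$ steps.

Now suppose $\theta\ge\|u\|/\sqrt n$. Then $\mathbb E[s_i(x')/J(x')]=\theta-u\cdot\bar y\ge0.9\,\theta$. The margin gives $0<s_i(x')\le1.1\,s_i(x)$, and $J(p_0)>0$ gives $J(x')\ge0.95\,J(x)$. Therefore
$$\mathbb E[s_i(x)/J(x)]\ge\tfrac{0.95}{1.1}\cdot0.9\,\theta\ge\tfrac34\theta,$$
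which is (3). ∎

### 3.3 Hitting or Covering a Halfspace

**Lemma 3.3.** *Let $\mu$ be a finitely supported distribution on $\{\|y\|\le\nu\}$, where $\nu\ge2$, and let $\eta\in(0,1)$. In time $\nu^{O(\nu^2/\eta)}\mathrm{poly}(n,|\mathrm{supp}\,\mu|,\log\frac1\delta)$ we can compute a set $N$ of $\nu^{O(\nu^2/\eta)}$ vectors and draw a random set $H\subseteq B$ with the following property. For every $(u,\theta)\ne(0,0)$ satisfying (3) with respect to $\mu$, at least one of these holds:*

**(a)** *With probability $1-\delta$, some $y\in H$ has $u\cdot y>\theta$.*

**(b)** *There are $v\in N$ and $a\in\mathbb R^n$ with*
$$\|a\|\le10\sqrt n,\qquad\mathbb E_\mu(a\cdot y)^2\le\eta,\qquad\mu[v\cdot y\ge\tfrac34]\le1-\tfrac1{10\nu},$$
*such that every $y$ with $\|y\|\le\nu$ and $u\cdot y\ge\theta$ has $|a\cdot y|\ge1$ or $v\cdot y\ge\frac34$.*

*Proof.* Let $\Sigma=\mathbb E_\mu[yy^\top]$ and $\lambda=\eta/500$. Let $V$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue above $\lambda$, so that $\dim V\le\nu^2/\lambda$. Let $\Sigma_2$ be the part of $\Sigma$ on $V^\perp$. Take $N$ to be a $\frac1{20\nu}$-net of the radius-2 ball of $V$. The set $H$ consists of

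* the standard basis vectors and their negatives;
* the points of $N\cap B$;
* $e^{O(\nu^2/\eta)}\log\frac2\delta$ draws from $\mathcal N(0,\Sigma_2/(16\nu^2))$, discarding those outside $B$.

We may assume that no point of the first two kinds has $u\cdot y>\theta$. The basis vectors give $\theta\ge\|u\|/\sqrt n$. Hence $\theta>0$ and $\mathbb E_\mu[u\cdot y]\le\theta/4$. Write $u=u_1+u_2$ with $u_1\in V$ and $u_2\in V^\perp$. If $u_1\ne0$, a net point near $0.9\,u_1/\|u_1\|$ shows that $\|u_1\|\le2\theta$. Put $a=10u_2/\theta$, so that $\|a\|\le10\sqrt n$.

**Large variance.** Suppose $\mathbb E_\mu(a\cdot y)^2>\eta$. Then $\sigma^2=u^\top\Sigma_2u$ exceeds $\eta\theta^2/100$. A Gaussian draw decomposes as
$$y=\frac{Z\,\Sigma_2u}{4\nu\sigma}+y',$$
where $Z\sim\mathcal N(0,1)$, the vector $y'$ is independent of $Z$, $u\cdot y'=0$, and $\mathbb E\|y'\|^2\le1/16$.

With probability $e^{-O(\nu^2/\eta)}$ we have both $40\nu/\sqrt\eta\le Z\le41\nu/\sqrt\eta$ and $\|y'\|\le1/2$. Then $u\cdot y=Z\sigma/(4\nu)>\theta$. Since $\|\Sigma_2u\|\le\sqrt\lambda\,\sigma$, the first term has norm at most $\frac{41}4\sqrt{\lambda/\eta}<\frac12$. So $y\in B$, and (a) holds.

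**Small variance.** Otherwise choose $v\in N$ within $\frac1{20\nu}$ of $u_1/\theta$. For $\|y\|\le\nu$,
$$\Big|v\cdot y-\frac{u\cdot y}\theta+\frac{a\cdot y}{10}\Big|\le\frac1{20}.$$
If $u\cdot y\ge\theta$ and $|a\cdot y|<1$, this gives $v\cdot y\ge3/4$. It also gives $\mathbb E_\mu[v\cdot y]\le\frac14+\frac1{10}+\frac1{20}<\frac12$. Since $v\cdot y\ge-2\nu$, Markov's inequality yields
$$\mu[v\cdot y\ge\tfrac34]\le\frac{2\nu+1/2}{2\nu+3/4}\le1-\frac1{10\nu}.$$
So (b) holds. ∎

### 3.4 Filtering the Test Set

Let $\Psi$ be a finite family of maps $\varphi:\mathcal X\to B$. A *test* is a set $\{x:|a\cdot\varphi(x)|\ge1\}$, where $\varphi\in\Psi$, $\|a\|\le M$, and $\mathbb E_{\hat P}(a\cdot\varphi)^2\le\eta$.

**Lemma 3.4.** *For $\beta>0$, we can compute in polynomial time a selector $g$ such that $\hat P[g=0]\le4\eta/\beta$ and $\hat Q[g=1,\ x\in T]\le\beta$ for every test $T$. The set $\{g=0\}$ is a union of at most $4M^2/\beta$ sets $\{(a\cdot\varphi)^2>t\}$ with $t\ge0$.*

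*Proof.* Start with $g\equiv1$, and put $\Lambda=\beta/(4\eta)$. For each $\varphi$, maximize $\mathbb E_{\hat Q}[g\,(a\cdot\varphi)^2]$ over the ellipsoid
$$\mathbb E_{\hat P}(a\cdot\varphi)^2+\eta\|a\|^2/M^2\le2\eta.$$
This is an eigenvalue problem, and the ellipsoid contains the vector of every test. If all maxima are at most $\beta$, stop. Markov's inequality then gives the bound on tests.

Otherwise let $Y=(a\cdot\varphi)^2\in[0,2M^2]$ come from a maximum above $\beta$. Then
$$\int_0^{2M^2}\Big(\hat Q[g=1,Y>t]-\Lambda\hat P[Y>t]\Big)\,dt>\beta-2\eta\Lambda=\beta/2.$$
By scanning the sample values of $Y$, find $t$ where the integrand is at least $\beta/(4M^2)$. Set $g=0$ on $\{Y>t\}$ and repeat.

Each round removes new test mass at least $\beta/(4M^2)+\Lambda\hat P[Y>t]$. The total removed is at most one, which bounds both the number of rounds and the rejected training mass. ∎

### 3.5 Proof of Theorem 1.1

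Set
$$\eta=\frac{c\,\varepsilon^2}{k^2\log(2k/\varepsilon)},\quad D=\lceil10(k+2)\ln\tfrac1\eta\rceil,\quad\beta=\frac\varepsilon{2k(D+1)},\quad M=10(k+2)\sqrt n.$$
Here $c$ is a constant small enough that $4\eta/\beta\le\varepsilon/2$. Lemmas 3.1 and 3.3 are used with failure probability $\delta/(4k+4)$.

> **Algorithm 1.** Draw $\hat P$ and start with an empty list of pairs.
>
> 1. If $K$ contains a negative training point, apply Lemma 3.1 and repeat this step.
> 2. Build a tree of regions with root $K$. A region $R$ with $\hat P(R)\le\eta$ is *light* and is not expanded. For any other region $R$:
>    * Compute a chart $\psi_R$ for the training points in $R$, by Lemma 3.2.
>    * Apply Lemma 3.3 to their images, and query the points of $\psi_R^{-1}(H)\subseteq K$. On a negative answer, apply Lemma 3.1 and return to Step 1.
>    * Take as children those sets $R\cap\{v\cdot\psi_R\ge3/4\}$, with $v\in N$, whose $\hat P$-mass is at most $(1-\frac1{10\nu})\hat P(R)$.
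> 3. Draw $\hat Q$. Apply Lemma 3.4 with one map for each region. Use $\mathbf 1_R\psi_R/\nu$ if $R$ was expanded, and $\mathbf 1_R$ times a fixed unit vector if $R$ is light.
> 4. On $K$, predict $+1$ wherever the filter accepts. Outside $K$, predict $-1$ if $\hat w\cdot x-\hat\theta>\gamma/10$ for some listed pair. Abstain everywhere else.

*Proof of Theorem 1.1.* Each successful call to Lemma 3.1 learns a new constraint. So we may assume that there are at most $k$ calls and $k+1$ trees, and the algorithm gives up otherwise. Each tree has depth at most $D$ and branching $\nu^{O(\nu^2/\eta)}$, hence $2^{\tilde O(k^5/\varepsilon^2)}$ nodes. This gives the running time. All queries lie in $B$ and precede Step 3.

**Covering the errors.** Given $K$ and $\hat P$, the regions of the tree are deterministic. Fix $i$ and let $A_i=K\cap\{s_i\le0\}$. Walk down from the root as follows. At an expanded region $R$, apply Lemma 3.3 to the pair $(u,\theta)$ from (2).

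* In case (b), the set $A_i\cap R$ lies in the union of one test and one child. Move to that child.
* In case (a), a query at $R$ is negative with high probability. Stop the walk.

If some walk meets case (a), then, except with probability $\delta/(4k+4)$, the tree is abandoned. We may therefore assume that in the final tree every walk reaches a light region, which is itself a test. So each $A_i$ lies in a union of $D+1$ tests.

Predictions outside $K$ are always correct, and every negative point of $K$ lies in some $A_i$. The empirical test error is thus at most $k(D+1)\beta=\varepsilon/2$.

**Rejection rate.** By the margin assumption, a training point outside $K$ has $s_i\le-\gamma$ for some learned $i$, so it is accepted. The empirical rejection rate is therefore at most $4\eta/\beta\le\varepsilon/2$.

**Generalization.** Within $B$, each region is cut out by at most $k+D$ halfspaces. The filter removes $\mathrm{poly}(n,k,1/\varepsilon)$ sets, each the intersection of a region with a quadratic inequality. The possible rejection sets and error sets therefore lie in fixed classes of VC dimension $\mathrm{poly}(n,k,1/\varepsilon)$. With the stated sample size, uniform convergence adds at most $\varepsilon/2$ to each bound, except with probability $\delta/2$. ∎

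## 4 Lower Bounds

A learner has *cost* $T$ if it uses at most $T$ training examples and $T$ membership queries, and accesses $Q$ only through $T$ statistical queries. A statistical query is a function $\mathcal X\to[-1,1]$, and the answer is its mean to within $1/T$. Computation is unrestricted.

**Theorem 4.1.** *For every $c\ge1$ there is a $C$ such that, for large $n$, no learner of cost $n^c$ solves either problem below with failure probability $1/3$, even when $\gamma=n^{-C}$:*

*(a) PQ learning one halfspace over $B$ to accuracy $(\log n)^{-C}$, with queries in $B$.*

*(b) PQ learning an intersection of two halfspaces over $B$ to accuracy $1/C$, with queries anywhere in $\mathbb R^n$ but no positive point supplied.*

*Proof.* Rescale $B$ to radius $2\sqrt n$. Samples falling outside it are replaced by the origin, which has probability $e^{-\Omega(n)}$ in every distribution below.

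**The instances.** Choose a uniformly random unit vector $v$, and let $I=[s,s+\omega]$.

* In (a), take $s=4\sqrt{c\ln n}$ and $\omega=1$. The positive set is $\{v\cdot x\ge s\}$.
* In (b), take $s$ uniform in $[1,2]$ and $\omega=n^{-2c}$. The positive set is $\{v\cdot x\in I\}$.

Let $P$ be the standard Gaussian $\mathcal N$, conditioned on being at distance at least $\omega$ from the positive set. The conditioning removes mass $O(n^{-2c})$. Any fixed permitted query is positive with probability at most $n^{-2c}$. In (a) this is the spherical cap bound $e^{-s^2/8}$, and in (b) it follows from the randomness of $s$.

Let $d=\lceil26c\rceil$, and let $\phi$ be the one-dimensional Gaussian density. Let $q$ be the polynomial of degree at most $d$ whose integrals against $1,z,\dots,z^d$ over $[-1,1]$ are the moments of the uniform distribution on $I$. Then $|q|\le O_d((s+1)^d)$ on $[-1,1]$. Consequently
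$$A=\phi+\alpha\big(\mathbf 1_I/\omega-q\,\mathbf 1_{[-1,1]}\big)$$
is a probability density for some $\alpha=(\log n)^{-O(d)}$ in (a), and for some constant $\alpha>0$ in (b). It matches the first $d$ moments of $\phi$, and $\chi^2(A,\phi)\le n^{9c}$. Let $Q$ have law $A$ along $v$ and be independently Gaussian on $v^\perp$.

**Statistical queries.** Let a query have normalized Hermite coefficient tensors $T_j$, so that $\sum_j\|T_j\|^2\le1$. Its means under $Q$ and $\mathcal N$ differ by $\sum_{j>d}a_j\langle T_j,v^{\otimes j}\rangle$, where $\sum_ja_j^2=\chi^2(A,\phi)$. For $j>d$ and an independent copy $v'$ of $v$,
$$\mathbb E_v\langle T_j,v^{\otimes j}\rangle^2\le\|T_j\|^2\,\|\mathbb E\,v^{\otimes2j}\|=\|T_j\|^2\sqrt{\mathbb E(v\cdot v')^{2j}}\le\|T_j\|^2(2d/n)^{d/2}.$$
By Cauchy–Schwarz, the expected squared difference is $O_c(n^{-4c})$. So the difference exceeds $n^{-c}$ with probability $O_c(n^{-2c})$.

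**Conclusion.** Run the learner with $f\equiv-1$ and $P=Q=\mathcal N$, answering statistical queries exactly. This run is independent of $(v,s)$. By the bounds above, it can be coupled with a run on our instance so that the two agree with probability $1-o(1)$.

With probability $2/3$, the output of this run satisfies $\mathcal N(G)\ge1-2\varepsilon$, where $G=\{g=1,h=-1\}$. Let $W$ be uniform on $I$ along $v$ and Gaussian on $v^\perp$, so that $Q\ge\alpha W$. The average of $W$ over $v$ is rotation invariant, with squared norm $\chi^2_{n-1}+O(\log n)$. It is therefore within $o(1)$ of $\mathcal N$ in total variation.

Markov's inequality now gives $W(G)\ge1/2$ with conditional probability $1-4\varepsilon-o(1)$. In that case the test error is at least $\alpha/3$. For $\varepsilon<\min(\alpha/3,1/20)$, the learner fails with probability greater than $1/3$. ∎

## 5 PQ Learning Decision Trees

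On the cube, coordinatewise majorities replace Gaussian queries. Let $\ell=\lceil\log_2(8s/\varepsilon^2)\rceil$. A *refinement* of a subcube $S$ is its intersection with at most $\ell$ literals. For each refinement that contains training points, take their coordinatewise majority. Let $H(S)\subseteq S$ be the resulting set of $n^{O(\ell)}$ points.

**Lemma 5.1.** *A subcube $T\subseteq S$ that avoids $H(S)$ lies in a refinement of $S$ with $\hat P$-mass at most $2^{-\ell}\hat P(S)$.*

*Proof.* Start from $S$. If the current refinement contains training points, their majority violates a literal of $T$. At most half of those points satisfy that literal. Add it and repeat, at most $\ell$ times. ∎

*Proof of Theorem 1.2.* Recall the following facts about the rank of a decision tree [EH89]. A tree with $s$ leaves has rank at most $\log_2s$, and restrictions do not increase rank. A nonconstant function of rank $r$ has a one-variable restriction of rank at most $r-1$.

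Define $\mathrm{Build}(S,r)$ as follows.

1. Query $H(S)$. If all answers agree, return a leaf with that label (any label if $H(S)$ is empty). Otherwise fail if $r=0$.
2. For each free variable, call Build with parameter $r-1$ on both halves of $S$. Fail if every call fails.
3. Split on a variable for which one half succeeded, and call Build with parameter $r$ on the other half. Fail if that call fails.

By induction on the number of free variables, Build succeeds whenever $f|_S$ has rank at most $r$. It makes $n^{O(r)}$ calls. We thus obtain a tree $h$ with at most $L=n^{O(\log s)}$ leaves, which agrees with $f$ on $H(S)$ for each of its leaves $S$.

Now draw $\hat Q$, and put $\Lambda=2/\varepsilon$ and $\tau=\varepsilon/(4sL)$. Start with $g\equiv1$. While some refinement $R$ of a leaf has $\hat Q[g=1,\ x\in R]>\Lambda\hat P(R)+\tau$, set $g=0$ on $R$. There are at most $1/\tau$ rounds, and $\hat P[g=0]\le1/\Lambda=\varepsilon/2$.

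Within a leaf $S$, the errors of $h$ form at most $s$ subcubes, each avoiding $H(S)$. By Lemma 5.1, the empirical test error is at most $\Lambda s2^{-\ell}+sL\tau\le\varepsilon/2$. The pair $(h,g)$ has a description of $\mathrm{poly}(n,L,1/\tau)$ bits, so a union bound over descriptions gives generalization. ∎

## 6 Learning without Queries

*Proof of Theorem 1.3.* The implication $1\Rightarrow2$ is the main theorem of [KPSV26]. It converts a distribution-free TDS learner into a PQ learner with error $O(\varepsilon)$ and polynomial overhead.

**$2\Rightarrow3$.** We treat $G=\max_if_i(x_i)$, since the minimum is symmetric. If negative examples are rare, output $+1$. Otherwise, for each $i$, run the PQ learner with accuracy $\varepsilon/(2k)$. Its training distribution is the law of $x_i$ given $G=-1$, on which every label is $-1$. Its test distribution is the law of $x_i$.

Predict $-1$ exactly when all $k$ learners accept and predict $-1$. A mistake requires a wrong accepted prediction, or an abstention on a negative example. The total probability is at most $\varepsilon$.

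**$3\Rightarrow1$.** Let $T(k)$ bound the running time of both PAC learners at error and failure probability $1/10$. Choose $k=O(\varepsilon^{-1}\log(n/\varepsilon))$ with $T(k)e^{-\varepsilon k/2}\le1/100$. Using the one-input case, learn $h$ with training error at most $\varepsilon/(100k)$. Then do the following for each $b\in\{\pm1\}$.

1. Estimate $Q[h=b]$ and $P[f=b]$ to within $\varepsilon/20$. Skip this $b$ if the first estimate is below $0.4\varepsilon$. Otherwise reject if the second is below $0.2\varepsilon$.
2. Let $P_b=P(\cdot\mid f=b)$ and $Q_b=Q(\cdot\mid h=b)$. Form the equal mixture of $P_b^k$ labeled $b$ and $Q_b^k$ labeled $-b$.
3. On this mixture, run the OR learner if $b=-1$ and the AND learner if $b=+1$, for at most $T(k)$ steps. Estimate its error to within $0.05$, and reject if the estimate is at most $0.3$. Repeat $O(\log\frac1\delta)$ times.

If nothing rejects, output $h$.

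Suppose $P=Q$ and $b$ is not skipped. Then $P[f=b]\ge0.3\varepsilon$, so Step 1 does not reject. Moreover $P_b$ and $Q_b$ are within $1/(30k)$ in total variation. Every classifier therefore has error at least $0.48$ on the mixture, and Step 3 does not reject.

Suppose instead that $Q[h\ne f]>\varepsilon$. Then $Q[h=b,\ f=-b]>\varepsilon/2$ for some $b$, which is not skipped. A tuple from $Q_b^k$ contains a point of true label $-b$, except with probability $e^{-\varepsilon k/2}$. Tuples from $P_b^k$ never do. With probability $0.99$, every example in a run is thus labeled by the gate applied to $k$ copies of $f$. Each run then reaches error at most $0.11$ with probability at least $0.89$, and we reject. ∎

**Remark 6.1.** The proof of $2\Rightarrow3$ also shows that Theorem 1.1 needs its queries. A query-free PQ learner for one halfspace with time $\mathrm{poly}(n,\log\frac1\gamma)\cdot C(\varepsilon)$ would PAC learn $\omega(1)$ halfspaces over the cube in polynomial time. This is impossible under the assumption of [DV21].

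## Discussion

For fixed $k$ and $\varepsilon$, queries inside the domain and one positive example give polynomial-time learning of $k$ halfspaces under arbitrary covariate shift. Our guarantee does not subsume the single-halfspace result of [KPSV26], which uses unbounded queries but needs no margin and is polynomial in $1/\varepsilon$. Theorem 4.1 explains the second difference. We do not know whether the dependence on $\log(1/\gamma)$, or the exponential dependence on $k$, is necessary.

We have not settled the complexity of the query-free problems. Theorem 1.3 identifies them with PAC learning DNF and polytopes, but gives no faster algorithm for either. We also do not address the question in [KPSV26] of equivalence for a fixed training distribution.
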